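\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{vdw}{Van der Waerden's theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb{N}}

\title[Two-color sums and products]{Two-color sums and products from van der Waerden's theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alweiss, Bowen and Sabok proved that for every $k$, every $2$-coloring of the
positive integers has a monochromatic set $\{x,y,xy,x+y,\dots,x+ky\}$. We give
a proof of about one page whose only input is the classical van der Waerden
theorem. The same argument gives their theorem on the pattern
$\{x,y,x^y,xy,\dots,xy^k\}$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. An $r$-coloring is a coloring
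with at most $r$ colors. We give a short proof of the main theorem of Alweiss,
Bowen and Sabok \cite[Theorem~1.2]{ABS}.

\begin{theorem}\label{main}
For every $k\in\N$ and every $2$-coloring of $\N$ there are $x,y\in\N$ such that
\[
\{x,\ y,\ xy,\ x+y,\ x+2y,\ \dots,\ x+ky\}
\]
is monochromatic.
\end{theorem}

\subsection*{Previous results}
The case $k=1$ was verified by computer by Graham and by Hindman \cite{H}.
Bowen \cite{B} proved it with $x,y$ distinct and arbitrarily large, and also
treated $\{x,y,xy,x+ky\}$. For any finite number of colors, Moreira \cite{M}
obtained the pattern of Theorem~\ref{main} without the element $y$, and Alweiss
\cite{A} gave another proof of this. Bowen and Sabok \cite{BS} obtained
$\{x,y,xy,x+y\}$ in every finite coloring of $\mathbb{Q}$. A recent preprint of
OpenAI \cite{O} presents a proof of Hindman's finite sums and products
conjecture, using the inverse theorem for the Gowers norms and nilpotent
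recurrence. Its theorem contains the case $k=1$ for any number of colors, but
does not address the progressions needed when $k\ge2$.

The only proofs of Theorem~\ref{main} known to us are the two in \cite{ABS}.
The first applies an IP polynomial van der Waerden theorem to piecewise syndetic
sets, and then analyzes by cases the colors of a family of monomials. (A finitary
variant sketched there still uses the polynomial van der Waerden theorem.) The
second uses an $\mathrm{IP}_n^*$ van der Waerden theorem, a refinement of
Moreira's theorem for multiplicatively central sets, and a separate inductive
construction for the case of two multiplicatively thick colors.

\subsection*{What is new}
Our contribution is the proof. It consists of one lemma, proved by a short
induction and applied once. It uses no polynomial or IP recurrence theorem, no
ultrafilters, and no central or piecewise syndetic sets, and it does not assume
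Moreira's theorem. The only result we quote is the following \cite{W}.

\begin{vdw}
For all $r,\ell\in\N$ there is $V\in\N$ such that for every $r$-coloring of $\N$
there are $v,e\in[V]$ for which $v,v+e,\dots,v+\ell e$ have the same color.
\end{vdw}

Theorem~\ref{main} itself produces arbitrarily long monochromatic progressions,
so any proof must use or reprove the two-color case of this result.

The idea is to find one number $y$ and a finite set $X$ such that
$\{x,xy,x+y,\dots,x+ky\}$ is monochromatic for every $x\in X$. We make no attempt
to control the color of $y$, which is why no refinement of van der Waerden's
theorem is needed. If some $x\in X$ has the color of $y$, we are done. Otherwise
$X$ is monochromatic, and $X$ is designed so that this also gives the pattern.

Several ingredients have precedents. Lemma~\ref{key} is a bounded, two-variable
form of Moreira's theorem. Its proof is a color-focusing version of his idea of
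iterating van der Waerden's theorem \cite{M}; see also \cite{A,B2}. Recording the
colors of several dilates, so as to match the color of $y$ afterwards, comes from
\cite{BS}. Using a thick color to control a product comes from \cite{B} and
\cite[Lemma~3.10]{ABS}. The new step is to record dilates and their translates by
elements of thick colors in a single auxiliary coloring. The uniform bound in
Lemma~\ref{key} makes this possible, and one argument then covers all
$2$-colorings.

Section~\ref{sec:proof} is the complete proof of Theorem~\ref{main}.
Section~\ref{sec:exp} adapts it to the other theorem of \cite{ABS}.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{key}
For all $r,L,Q\in\N$ there is $W\in\N$ such that for every $r$-coloring $\phi$ of
$\N^2$ there are $a,n,d\in[W]$ with
\begin{equation}\label{eq:key}
\phi(a,n)=\phi(a+d,n)=\dots=\phi(a+Ld,n)=\phi(a,Qn^2d).
\end{equation}
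\end{lemma}

\begin{proof}
We show by induction on $t$ that there is $M$ such that every $r$-coloring $\phi$
of $\N^2$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] \eqref{eq:key} holds for some $a,n,d\in[M]$;
\item[(ii)] for some $a\in[M]$, the list $\phi(a,1),\dots,\phi(a,M)$ contains at
least $t$ different colors.
\end{enumerate}
For $t=1$ take $M=1$. The case $t=r+1$ is the lemma, since (ii) is then
impossible.

Suppose $M$ works for $t$, and put $F=(M!)^2$. Given $\phi$, color each $v\in\N$
by the array $(\phi(v+u,n))_{u,n\in[M]}$. This uses at most $r^{M^2}$ colors. By
van der Waerden's theorem there are $v,e\in[V]$, with $V$ independent of $\phi$,
such that
\begin{equation}\label{eq:block}
\phi(v+u+je,n)=\phi(v+u,n)\qquad(u,n\in[M],\ 0\le j\le LF).
\end{equation}
We claim that $M'=M+QFV$ works for $t+1$.

Apply the induction hypothesis to the coloring $(u,n)\mapsto\phi(v+u,n)$. If it
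satisfies (i), then $\phi$ satisfies (i) with bound $M'$. Otherwise there is
$a=v+u$, with $u\in[M]$, such that $\phi(a,1),\dots,\phi(a,M)$ contains at least
$t$ colors. If $\phi(a,QFe)$ is not in this list, then $\phi$ satisfies (ii) for
$t+1$ with bound $M'$. If instead $\phi(a,QFe)=\phi(a,n)$ with $n\in[M]$, put
$d=(F/n^2)e$. Then $F/n^2$ is an integer and $Qn^2d=QFe$, so \eqref{eq:block}
gives \eqref{eq:key}, with $a,n,d\in[M']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c$ be the coloring. Call a color \emph{thick} if for every $m$ some set
$\{s,2s,\dots,ms\}$, with $s\in\N$, has that color. A color that is not thick
fails this condition for all large $m$. So we can fix $K\ge k$ such that
\begin{equation}\label{eq:K}
\text{whenever $\{s,2s,\dots,Ks\}$ is monochromatic, its color is thick.}
\end{equation}
Let $W$ be given by Lemma~\ref{key} for $r=2^{3K}$, $Q=K!$ and $L=kQ$. For each
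thick color $\gamma$, choose $s_\gamma\in\N$ such that
\begin{equation}\label{eq:s}
s_\gamma,\ 2s_\gamma,\ \dots,\ W^3s_\gamma\quad\text{all have color }\gamma.
\end{equation}
Let $S$ consist of $0$ and the chosen numbers $s_\gamma$. Since $|S|\le3$,
\[
\phi(a,n)=\bigl(c(n(s+ia))\bigr)_{s\in S,\ i\in[K]}
\]
is an $r$-coloring of $\N^2$. Take $a,n,d\in[W]$ satisfying \eqref{eq:key}, and put
\[
y=Qnd,\qquad X=\{n(s+ia): s\in S,\ i\in[K]\}.
\]
For $x=n(s+ia)\in X$ and $j\in[k]$ we have
\[
x+jy=n\Bigl(s+i\bigl(a+\tfrac{jQ}{i}\,d\bigr)\Bigr),\qquad xy=Qn^2d\,(s+ia),
\]
and $jQ/i\in[L]$. So the $(s,i)$ coordinate of \eqref{eq:key} shows that
$x,x+y,\dots,x+ky$ and $xy$ all have the same color. If some $x\in X$ has the
color of $y$, we are done.

Otherwise all of $X$ has the other color, say $\gamma$. As $X$ contains
$na,2na,\dots,Kna$, the color $\gamma$ is thick by \eqref{eq:K}. Put
\[
x'=ns_\gamma,\qquad y'=na.
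\]
The numbers $y'$ and $x'+iy'=n(s_\gamma+ia)$, for $i\in[k]$, lie in $X$ and so
have color $\gamma$. The numbers $x'=ns_\gamma$ and $x'y'=n^2a\,s_\gamma$ have
color $\gamma$ by \eqref{eq:s}. Thus $x',y'$ are as required.
\end{proof}

\begin{remark}
The proof also gives arbitrarily large solutions with all $k+3$ terms distinct.
Take $K>k$ as large as desired. Choose each $s_\gamma>(Q+1)W$ so that its first
$(Q+1)W^3$ multiples have color $\gamma$. This is possible because, if the first
$mm'$ multiples of $s$ have color $\gamma$, then so do the first $m$ multiples of
$m's$. Apply Lemma~\ref{key} to $(a,n)\mapsto\phi(a+QW,n)$. This gives
\eqref{eq:key} with $n,d\in[W]$ and $QW<a\le(Q+1)W$. The two outcomes of the proof
now satisfy $x>y\ge K$ and $x'>y'\ge K$ respectively, and $x>y>k$ implies
$xy>x+ky$.
\end{remark}

\section{The exponential pattern}\label{sec:exp}

The same argument proves \cite[Theorem~1.3]{ABS}. Its case $k=1$ is due to
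Sahasrabudhe \cite{S}, for any number of colors.

\begin{theorem}\label{exp}
For every $k\in\N$ and every $2$-coloring of $\N$ there are integers $x,y\ge2$
such that $\{x,y,x^y,xy,xy^2,\dots,xy^k\}$ is monochromatic.
\end{theorem}

We need a variant of Lemma~\ref{key}, which is a bounded, two-variable relative
of \cite[Proposition~4.3]{ABS}.

\begin{lemma}\label{keyexp}
For all $r,L,Q\in\N$ there is $W\in\N$ such that for every $r$-coloring $\phi$ of
$\N^2$ there are $a,n,d\in[W]$ with
\[
\phi(a,n)=\phi(a+d,n)=\dots=\phi(a+Ld,n)=\phi(a,n2^{Qnd}).
\]
\end{lemma}

\begin{proof}
We show by induction on $t$ that there is $M$ with the following property. For
every $r$-coloring $\phi$ there are $a\in[M]$ and $h_1<\dots<h_t$ in $[M]$ such
that, for $1\le p\le q\le t$, the number $d_{p,q}=(h_q-h_p)/(Q2^{h_p})$ is an
integer and
\begin{equation}\label{eq:chain}
\phi(a+jd_{p,q},2^{h_p})=\phi(a,2^{h_p})\qquad(0\le j\le L).
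\end{equation}
For $t=1$ take $M=a=h_1=1$.

Suppose $M$ works for $t$. Given $\phi$, color $v\in\N$ by the array of values
$\phi(v+u,n)$ with $u\in[(L+1)M]$ and $n\in[2^M]$. Van der Waerden's theorem gives
$v,e\in[V]$, with $V$ independent of $\phi$, such that $v,v+e,\dots,v+L2^Me$ have
the same array. The induction hypothesis for $(u,n)\mapsto\phi(v+u,n)$ gives
$a=v+u$, with $u\in[M]$, and $h_1<\dots<h_t$ in $[M]$ satisfying
\eqref{eq:chain}. Put $h_{t+1}=h_t+Q2^Me$. For $p\le t$, the number
$d_{p,t+1}=d_{p,t}+2^{M-h_p}e$ is an integer. For $0\le j\le L$ we have
$u+jd_{p,t}\le(L+1)M$, so equality of the arrays and \eqref{eq:chain} give
\[
\phi(a+jd_{p,t+1},2^{h_p})=\phi(a+jd_{p,t},2^{h_p})=\phi(a,2^{h_p}).
\]
Hence $M+Q2^MV$ works for $t+1$.

Now take $t=r+1$ and $W=2^M$. There are $p<q$ with
$\phi(a,2^{h_p})=\phi(a,2^{h_q})$. Then $n=2^{h_p}$ and $d=d_{p,q}$ are as
required, because $n2^{Qnd}=2^{h_q}$.
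\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
As in \cite{S,ABS}, let $c(m)$ be the color of $2^m$. It suffices to find a
$c$-monochromatic set $\{x,y,x2^y,x+y,\dots,x+ky\}$, since the pair $2^x,2^y$ then
satisfies the theorem.

Define $K,Q,L,W,S,\phi,a,n,d,y$ and $X$ as in the proof of Theorem~\ref{main},
with Lemma~\ref{keyexp} in place of Lemma~\ref{key} and with $W2^{W^2}$ in place
of $W^3$ in \eqref{eq:s}. For $x=n(s+ia)\in X$ we have $x2^y=n2^{Qnd}(s+ia)$, so
$x,x+y,\dots,x+ky$ and $x2^y$ have the same color. If some $x\in X$ has the color
of $y$, we are done. Otherwise $X$ has a single color $\gamma$, which is thick by
\eqref{eq:K}. Put $x'=ns_\gamma$ and $y'=na$. Then $y'$ and $x'+iy'$, for
$i\in[k]$, lie in $X$. Finally, $x'$ and $x'2^{y'}=n2^{na}s_\gamma$ have color
$\gamma$, because $n2^{na}\le W2^{W^2}$.
\end{proof}

\end{document}
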